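\documentclass[twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\her}{^{\mathsf{H}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Joint Outage of Correlated Wishart Matrices with Application to the Diversity--Multiplexing Tradeoff of MIMO-OFDM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the diversity--multiplexing tradeoff of the Rayleigh fading MIMO-OFDM channel with $L$ taps and $N>L$ tones, for all numbers of antennas. The tones define $N$ correlated complex Wishart matrices whose covariance across tones is singular, and we evaluate their joint outage probability up to a logarithmic factor. Let $s$ and $t$ be the smaller and the larger number of antennas. The tradeoff is the lower convex envelope of the points with abscissa $j$ and ordinate $(s-p)(Lt-p)+N(p-j)(t-j)$, where $0\le j\le p\le s$ are integers. This curve is an upper bound for every covariance of rank $L$. It is exact for consecutive taps, for almost every set of path delays and for almost every covariance. It coincides with the known curve for long blocks if and only if $N(t-s+1)\ge Lt-s+1$. With fewer tones, it can lie strictly below both that curve and the curve of $N$ independent tones.
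\end{abstract}

\section{Introduction}
\subsection{Related work}
The diversity--multiplexing tradeoff (DMT) of Zheng and Tse \cite{ZT} gives the best decay exponent $d(r)$ of the error probability of a slowly fading link whose rate is $r$ times the logarithm of the signal-to-noise ratio (SNR). Consider a multiple-input multiple-output (MIMO) link with $N_T$ transmit and $N_R$ receive antennas, and let $s=\min(N_T,N_R)$ and $t=\max(N_T,N_R)$. In flat Rayleigh fading the DMT interpolates the values $(s-r)(t-r)$ linearly between integers. It follows from the eigenvalue density of one complex Wishart matrix. Coding over $N$ independent copies of the channel multiplies it by $N$.

Wideband systems use orthogonal frequency division multiplexing (OFDM), in which $L$ independent taps generate $N\ge L$ tones. For $N=L$ the channel has the DMT of independent copies. For $N>L$ the tones are linearly dependent. Grokop and Tse \cite{GT} found the tradeoff $L(1-r)$ of the scalar multipath channel. Medles and Slock \cite{MS} gave the curve
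\begin{equation}\label{eq:J}
d_J(r)=(s-r)(Lt-r),\qquad r=0,\dots,s,
\end{equation}
with linear interpolation, for MIMO multipath channels with long blocks. The closest earlier work is that of Coronel and B\"olcskei \cite{CB}. They showed by Jensen's inequality that \eqref{eq:J} is an upper bound for any covariance of rank $L$, and gave a code design criterion for attaining it which requires $N\ge LN_T$.

This leaves the range $L<N<LN_T$, which widens as arrays grow. Optimal codes are available there, because approximately universal codes \cite{TV,Lu,EK} attain the outage exponent whatever its value. To our knowledge the value itself has not been determined.

The obstacle is the joint law of correlated Wishart matrices. Exact results are available for two samples. McKay \emph{et al.} \cite{McKay} used them to compute the variance of the OFDM mutual information. Lopez-Martinez, Martos-Naya, Paris and Goldsmith \cite{LM} obtained the bivariate distributions of the extreme eigenvalues in closed form. Their idea is to condition on the first sample, so that the second becomes a fixed mean plus an independent innovation, and then to average over the conditioning data. They do not consider the DMT.

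\subsection{Contributions}
We treat $N$ linearly dependent samples. Given $L$ tones, the others have no innovation, so the non-central Wishart determinants of \cite{LM} are no longer available. We condition instead on a row frame and a set of scales shared by all tones. We center the tones at a suitable mean and give each one an artificial independent innovation. The resulting integral factorizes, and the innovations can be removed at the cost of a constant. A separate dimension count shows that the bound so obtained is tight. The results are as follows.
\begin{enumerate}
\item We find the DMT of MIMO-OFDM for all $N_T$, $N_R$, $L$ and $N>L$.
\item We show that the same curve bounds the DMT of every selective-fading model of rank $L$, with equality for almost all of them.
\item We find the least number of tones for which \eqref{eq:J} is attained.
\end{enumerate}

Several tools come from elsewhere. The use of the Ohsawa--Takegoshi theorem to compare integrals over a space and a subspace follows Demailly and Koll\'ar \cite{DK}. The passage from volume exponents to dimensions over truncated power series rests on the work of Musta\c{t}\u{a} \cite{Mus} and Ein, Lazarsfeld and Musta\c{t}\u{a} \cite{ELM}. Docampo \cite{Doc} computed those dimensions for a single matrix. Resolution of singularities was applied to noncoherent fading channels in \cite{Mor}. Our dimension count adapts the treatment of bundles with a nilpotent endomorphism by Laumon \cite{Lau} and Schiffmann \cite{Sch}. The dimensions of the sets of matrix polynomials of bounded rank over $\CC$ were found in \cite{DD}.

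Section \ref{sec:stat} states the main results. Section \ref{sec:app} applies them to MIMO systems, Section \ref{sec:num} gives numerical values, and Section \ref{sec:con} concludes. The theorems are proved in the appendices.

\section{Statistical analysis}\label{sec:stat}
\subsection{Notation and preliminaries}
Matrices are in bold uppercase, $(\cdot)\her$ is the Hermitian transpose, $\|\cdot\|$ is the Frobenius norm, and $x^+=\max(x,0)$. Logarithms are natural, and $\gamma\ge1$ is the SNR. Lebesgue measure on a complex vector space is written $\vol$, and dimensions are complex. The letters $c$ and $C$ denote positive constants that do not depend on $\gamma$ and may change between occurrences.

Transposing $\m H$ does not change $\det(\m I+\gamma\m H\m H\her)$. We therefore take all channel matrices to be $s\times t$, with $s\le t$. Throughout, $N>L\ge1$.

\subsection{Definitions}
\begin{definition}\label{def:W}
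\emph{Correlated Wishart matrices.} Let $\m B\in\CC^{N\times L}$ have rank $L$, and let $\m G_0,\dots,\m G_{L-1}$ be independent $s\times t$ matrices with i.i.d.\ $\cl{CN}(0,1)$ entries. For $k=1,\dots,N$, set
\begin{equation}\label{eq:H}
\m H_k=\sum_{l=0}^{L-1}B_{kl}\m G_l,\qquad \m W_k=\m H_k\m H_k\her .
\end{equation}
We say that $\m B$ is of \emph{Vandermonde type} if it has the same column space as $[z_k^{\,l}]$ for some distinct $z_1,\dots,z_N\in\CC$.
\end{definition}

The covariance across tones is $\m B\m B\her$. An OFDM channel with $L$ consecutive taps is of Vandermonde type, for any nonsingular tap covariance and any choice of $N$ distinct tones.

\begin{definition}
\emph{Tradeoff curve.} For integers $0\le j\le p\le s$, let
\begin{equation}\label{eq:f}
f(p,j)=(s-p)(Lt-p)+N(p-j)(t-j).
\end{equation}
The function $d^*$ is the largest convex function on $[0,s]$ with $d^*(j)\le f(p,j)$ for all such $p$ and $j$.
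\end{definition}

The function $d^*$ is piecewise linear and nonnegative. It vanishes at $s$, so it is nonincreasing. We will use the increment
\begin{align}
\Delta(p,j)&\triangleq f(p,j)-f(p-1,j)\nonumber\\
&=N(t-j)-(Lt+s-2p+1).\label{eq:Delta}
\end{align}

We also need two published results. The first is the Ohsawa--Takegoshi theorem. It is stated in \cite{OT} for hyperplanes, and the form below follows by iteration.

\begin{proposition}\label{prop:OT}
Let $\Omega\subset\CC^n$ be a bounded pseudoconvex open set and $\Lambda$ a linear subspace. Every square-integrable holomorphic function $\phi$ on $\Omega\cap\Lambda$ has a holomorphic extension $\Phi$ to $\Omega$ with
\[
\int_\Omega|\Phi|^2\le C\int_{\Omega\cap\Lambda}|\phi|^2,
\]
where $C$ depends only on $n$ and on an upper bound for the diameter of $\Omega$.
\end{proposition}

An \emph{arc} in a variety is a point with coordinates in the ring $\CC[[\varepsilon]]$ of formal power series. A \emph{cylinder} is a set of arcs defined by a constructible condition on their truncations at some finite order. Its codimension is that of the condition. The next statement combines Hironaka's theorem \cite{Hir} with \cite[Th.~2.1]{ELM}.

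\begin{proposition}\label{prop:ELM}
Given finitely many nonzero polynomial ideals on $\CC^n$, there are a smooth variety $Y$, a proper birational morphism $\pi:Y\to\CC^n$ and divisors $E_i$ on $Y$ with simple normal crossings such that:
\begin{enumerate}
\item Locally on $Y$, the pullback of each ideal is generated by a monomial in local equations $y_i$ of the $E_i$. The Jacobian of $\pi$ is a unit times $\prod_i y_i^{\kappa_i}$, with $\kappa_i\ge0$.
\item Fix nonnegative integers $\nu_i$. If the set of arcs in $Y$ with order $\nu_i$ along each $E_i$ is nonempty, its image under $\pi$ is a cylinder of codimension $\sum_i(\kappa_i+1)\nu_i$.
\end{enumerate}
\end{proposition}

\subsection{Problem Statement}
The mutual information of tone $k$ is $I_k=\log\det(\m I+\gamma\m W_k)$. For $0<r<s$, define
\begin{align}
P_{\rm out}(r)&=\Pr\Big\{\frac1N\sum_{k=1}^N I_k\le r\log\gamma\Big\},\\
P_{\rm all}(r)&=\Pr\{I_k\le r\log\gamma\ \text{for all }k\}.
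\end{align}
The first is the outage probability when coding across tones. The second is the probability of $N$ simultaneous outages, and $P_{\rm all}\le P_{\rm out}$. We seek the decay exponents of both as $\gamma\to\infty$, with all other parameters fixed.

\subsection{Main Results}
The first theorem holds for every covariance.

\begin{theorem}\label{th:low}
For every $\m B$ of rank $L$, every $r\in(0,s)$ and all large $\gamma$,
\begin{equation}
P_{\rm all}(r)\ge c\,\gamma^{-d^*(r)}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:low}.
\end{IEEEproof}

The second theorem gives the matching bound.

\begin{theorem}\label{th:up}
For every $r\in(0,s)$ and all large $\gamma$,
\begin{equation}
P_{\rm out}(r)\le C\,\gamma^{-d^*(r)}(\log\gamma)^{Lst}
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $\m B$ is of Vandermonde type;
\item[(b)] $\m B$ lies outside a certain null subset of $\CC^{N\times L}$;
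\item[(c)] $B_{kl}=\sigma_l e^{-2\pi\mathrm{i}k\tau_l}$, with all $\sigma_l\ne0$ and normalized delays $(\tau_0,\dots,\tau_{L-1})$ outside a certain null subset of $\mathbb R^L$.
\end{itemize}
The null sets do not depend on $r$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:up}.
\end{IEEEproof}

Theorem \ref{th:up} is deduced from an algebraic counterpart. For an integer $q\ge1$, let $A=\CC[\varepsilon]/(\varepsilon^q)$ and let the taps $\m G=(\m G_0,\dots,\m G_{L-1})$ have entries in $A$. They form a vector space of dimension $qLst$. Each $\m H_k$ in \eqref{eq:H} is then a map $A^t\to A^s$, and we write $\rk\m H_k$ for its rank over $\CC$. Set
\[
Z_q(R)=\Big\{\m G:\ \sum_{k=1}^N\rk\m H_k\le R\Big\}.
\]

\begin{theorem}\label{th:dim}
In cases (a)--(c), for all integers $q\ge1$ and $0\le R\le qNs$,
\begin{equation}\label{eq:codim}
\codim Z_q(R)\ge q\,d^*\Big(\frac{R}{qN}\Big).
\end{equation}
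\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:dim}.
\end{IEEEproof}

The two terms of \eqref{eq:f} describe two ways to lose rank. The first is the cost of losing $s-p$ spatial directions common to all tones. The second is the cost of reducing the rank from $p$ to $j$ separately on each tone. The convex envelope appears because different pairs $(p,j)$ can act at different signal levels.

\section{Application to MIMO Systems}\label{sec:app}
Consider the channel $\m y_k=\sqrt\gamma\,\m H_k\m x_k+\m n_k$, $k=1,\dots,N$, with $\m H_k$ transposed if $N_R>N_T$. The noise is white Gaussian and the input has unit average power. The fading is known only to the receiver and is constant over a codeword of at least $N_T$ OFDM symbols. The rate is $r\log\gamma$ per tone and symbol.

\subsection{Diversity--multiplexing tradeoff}
No code has a diversity order above the outage exponent \cite{ZT}. For parallel MIMO channels, that exponent is attained under any fading law by approximately universal codes spanning $N_T$ symbols \cite{Lu,EK}. Theorems \ref{th:low} and \ref{th:up} therefore give the following result.

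\begin{corollary}
The DMT is at most $d^*(r)$ for every covariance of rank $L$. It equals $d^*(r)$ in cases (a)--(c), and in particular for MIMO-OFDM with $L$ consecutive taps.
\end{corollary}

Equality needs some condition on $\m B$. Take $s=t=2$, $L\ge2$ and $N=2L$, and let each of $L$ independent matrices occupy two tones. The DMT at $r=1$ is then $L$, whereas $d^*(1)=2L-1$.

\subsection{Number of tones needed for the Jensen bound}
\begin{corollary}\label{cor:J}
We have $d^*=d_J$ on $[0,s]$ if and only if
\begin{equation}\label{eq:thr}
N(t-s+1)\ge Lt-s+1.
\end{equation}
\end{corollary}
\begin{IEEEproof}
Condition \eqref{eq:thr} says that $\Delta(s,s-1)\ge0$. Since $N\ge2$, \eqref{eq:Delta} gives
\[
\Delta(p,j)\ge\Delta(j+1,j)\ge\Delta(s,s-1),\qquad j<p\le s.
\]
Under \eqref{eq:thr}, the minimum of $f(\cdot,j)$ is thus $f(j,j)=d_J(j)$, and $d_J$ is convex. If \eqref{eq:thr} fails, then $d^*(s-1)\le f(s,s-1)<d_J(s-1)$.
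\end{IEEEproof}

\subsection{Wideband limit}
Let $N\to\infty$ with $L/N\to\lambda\in(0,1)$. Then $f(p,j)/N$ tends to $\lambda t(s-p)+(p-j)(t-j)$. This is affine in $p$, so only $p=j$ and $p=s$ matter. Hence $d^*/N$ tends to the lower convex envelope of the points
\[
(0,\lambda st)\quad\text{and}\quad\big(j,(s-j)(t-j)\big),\quad j=1,\dots,s.
\]
In this limit the tones behave as if independent above a critical multiplexing gain. Below it, the tradeoff is a single straight segment.

\section{Numerical results and discussion}\label{sec:num}
Table \ref{tab} evaluates the tradeoff of a $4\times4$ link with four taps. Its first row is the known case $N=L$. The other rows are exact values of $d^*$.

\begin{table}[t]
\caption{DMT for $N_T=N_R=4$ and $L=4$}\label{tab}
\centering
\begin{tabular}{c|ccccc}
$N$ & $r=0$ & $r=1$ & $r=2$ & $r=3$ & $r=4$\\\hline
4 & 64 & 36 & 16 & 4 & 0\\
5 & 64 & 42 & 20 & 5 & 0\\
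6 & 64 & 44 & 24 & 6 & 0\\
7 & 64 & 45 & 26 & 7 & 0\\
8 & 64 & 45 & 26.5 & 8 & 0\\
10 & 64 & 45 & 27.5 & 10 & 0\\
$\ge13$ & 64 & 45 & 28 & 13 & 0
\end{tabular}
\end{table}

For $N=7$ and $r=2$, both the Jensen bound and the curve of independent tones give $28$, while the true exponent is $26$. The tradeoff in that row is one straight line on $[0,3]$. The row $N=8$ shows that the exponent need not be an integer at an integer rate. The Jensen bound is reached at $N=13$, as Corollary \ref{cor:J} requires, whereas the condition of \cite{CB} asks for $N\ge16$.

Intermediate values of $p$ cannot be omitted from the formula. For $s=t=6$, $L=2$ and $N=3$, the values of $d^*$ at $r=0,\dots,6$ are $72,55,39,25,12,3,0$. Keeping only $p=j$ and $p=s$ would give $26$ at $r=3$.

\section{Conclusions}\label{sec:con}
We determined the DMT of Rayleigh fading MIMO-OFDM channels for every number of antennas, taps and tones. The same formula holds for almost every covariance of a given rank and is an upper bound for all of them. In the exact cases, outage of the whole block has the same exponent as simultaneous outage of every tone.

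We have not determined the DMT of the exceptional covariances. In particular, we do not know whether equality holds whenever every $L$ rows of $\m B$ are linearly independent.

\appendices
\section{Lower bound on the probability of $N$ outages}\label{app:low}
In this appendix the constants depend only on $\m B$, $s$ and $t$. We identify $(\m H_1,\dots,\m H_N)$ with the $s\times Nt$ matrix $\m H=[\m H_1,\dots,\m H_N]$. Its possible values form a linear space $\Lambda$, consisting of all matrices whose rows lie in a fixed subspace of dimension $Lt$. Left multiplication by an $s\times s$ matrix $\m Q$ preserves $\Lambda$ and scales volume by $|\det\m Q|^{2Lt}$. The law of $\m H$ has a positive continuous density on $\Lambda$.

\subsection{Choice of the scales}
Let $p_j$ be the smallest minimizer of $f(\cdot,j)$ on $\{j,\dots,s\}$. The increment $\Delta(p,j)$ increases with $p$ and decreases with $j$. Thus $p_j$ is the largest $p>j$ with $\Delta(p,j)<0$, or $j$ if there is none, and $p_j$ is nondecreasing in $j$. If $N(p-j)\ge(L-1)p+1$, then \eqref{eq:Delta} gives
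\[
\Delta(p,j)\ge(N-L)(t-p)-(s-p)\ge0.
\]
It follows that $N(p_j-j)\le(L-1)p_j$.

The point $(r,d^*(r))$ is a convex combination of at most two points $(j,f(p_j,j))$. There are therefore nondecreasing, right-continuous, integer-valued functions $j(x)\le p(x)$ on $[0,1)$ with
\begin{gather}
\int_0^1 j(x)\,dx=r,\qquad\int_0^1f(p(x),j(x))\,dx=d^*(r),\label{eq:prof}\\
p(x)-j(x)\le\lfloor(L-1)p(x)/N\rfloor.\label{eq:room}
\end{gather}
For $a=1,\dots,s$, define $\alpha_a$ and $\beta_a$ by
\[
\{x:j(x)<a\}=[0,\alpha_a),\quad\{x:p(x)<a\}=[0,\beta_a).
\]
Both sequences are nondecreasing, $0\le\beta_a\le\alpha_a\le1$, and $\sum_a(1-\alpha_a)=r$. Put $\m D=\diag(\gamma^{-\beta_a/2})$.

\subsection{Choice of the mean}
The column space of $\m B$ has dimension $L$. For each $a=1,\dots,s$ it therefore contains a nonzero vector $\m v_a$ that vanishes at the $L-1$ positions
\[
k\equiv(a-1)(L-1)+1,\ \dots,\ a(L-1)\pmod N.
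\]
Let $\m M_k=[\diag(v_{1,k},\dots,v_{s,k}),\m 0]$. The matrix $\m M=[\m M_1,\dots,\m M_N]$ lies in $\Lambda$, and its rows are nonzero and orthogonal. Let $2\eta>0$ be its smallest singular value.

Among the first $p$ diagonal entries of any $\m M_k$, at least $\lfloor(L-1)p/N\rfloor$ vanish. By \eqref{eq:room}, at most $j(x)$ of the first $p(x)$ are nonzero. Fix $k$, and let $a_1<a_2<\cdots$ be the positions of the nonzero diagonal entries of $\m M_k$. Then
\begin{equation}\label{eq:ab}
\alpha_b\le\beta_{a_b}.
\end{equation}
This is clear if $\beta_{a_b}=1$. Otherwise $x=\beta_{a_b}$ satisfies $a_b\le p(x)$, so $b\le j(x)$ and $\alpha_b\le x$.

We can write $\m M_k=\m T_k^0[\m I,\m 0]\m P_k$, where $\m P_k$ is a $t\times t$ permutation matrix and the only nonzero entries of $\m T_k^0$ are in the positions $(a_b,b)$. In particular, $\m T_k^0$ is lower triangular.

\subsection{Independent innovations}
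We now leave $\Lambda$ and perturb each tone separately:
\begin{equation}\label{eq:innov}
\m X_k=\m T_k\big([\m I,\m 0]+\m\Upsilon_k\big)\m P_k,\qquad\m T_k=\m T_k^0+\m\Xi_k.
\end{equation}
Here $\m\Xi_k$ is $s\times s$ lower triangular and $\m\Upsilon_k$ is $s\times t$ strictly upper triangular. Their entries range over the polydisc
\[
|\Xi_{k,ab}|<\eta'\gamma^{-(\alpha_b-\beta_a)^+/2},\qquad|\Upsilon_{k,ab}|<\eta'.
\]
Choose the constant $\eta'$ so small that $\|\m X-\m M\|<\eta$ and that $2\eta'$ is below the modulus of every nonzero entry of $\m M$. The second requirement gives $|T_{k,bb}|\ge|\Xi_{k,bb}|$.

By \eqref{eq:ab}, $|T_{k,ab}|\le C\gamma^{-(\alpha_b-\beta_a)^+/2}$. Hence column $b$ of $\m D\m T_k$ has squared norm at most $C\gamma^{-\alpha_b}$. The other factors in \eqref{eq:innov} are bounded, so Hadamard's inequality gives a constant $C_0$ such that
\begin{equation}\label{eq:tube}
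\det(\m I+\gamma\m D\m X_k\m X_k\her\m D)<C_0\gamma^r\quad\text{for all }k.
\end{equation}
Let $\Omega$ be the set of all $\m X\in\CC^{s\times Nt}$ that satisfy \eqref{eq:tube} and $\|\m X-\m M\|<\eta$. It contains every point \eqref{eq:innov}, including $\m M$. By the Cauchy--Binet formula, the determinants in \eqref{eq:tube} are sums of squared moduli of polynomials in $\m X$. They are plurisubharmonic, so $\Omega$ is pseudoconvex.

By uniqueness of the LU factorization, the map \eqref{eq:innov} is injective outside a null set. Its complex Jacobian is $\pm\prod_{k,b}T_{k,bb}^{\,t-b}$. Let $\Phi$ be holomorphic on $\Omega$ with $\Phi(\m M)=1$. A change of variables, followed by the sub-mean value inequality on the polydisc, gives
\begin{align}
\int_\Omega|\Phi|^2&\ge\int|\Phi(\m X)|^2\prod_{k,b}|\Xi_{k,bb}|^{2(t-b)}\,d\m\Xi\,d\m\Upsilon\nonumber\\
&\ge\int\prod_{k,b}|\Xi_{k,bb}|^{2(t-b)}\,d\m\Xi\,d\m\Upsilon=c\,\gamma^{-Ne_1},\label{eq:berg}
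\end{align}
where
\[
e_1=\sum_{b\le a}(\alpha_b-\beta_a)^++\sum_b(t-b)(\alpha_b-\beta_b).
\]
The number $(\alpha_b-\beta_a)^+$ is the measure of $\{x:a\le p(x),\ b>j(x)\}$. Omitting the argument $x$, we obtain
\begin{align*}
e_1&=\int_0^1\sum_{b=j+1}^{p}\big[(p-b+1)+(t-b)\big]dx\\
&=\int_0^1(p-j)(t-j)\,dx.
\end{align*}

To remove the innovations, let $S=\Omega\cap\Lambda$ and extend the constant function $1$ from $S$ to $\Omega$ by Proposition \ref{prop:OT}. The extension equals $1$ at $\m M$, so \eqref{eq:berg} yields
\begin{equation}\label{eq:S}
\vol(S)\ge c\,\gamma^{-Ne_1}.
\end{equation}

\subsection{Averaging over the common frame}
Let $\m U$ range over the $s\times s$ lower triangular matrices with unit diagonal and other entries in the unit disc. For $\m X\in S$, the matrix $\m H=\m U\m D\m X$ belongs to
\[
O=\{\m H\in\Lambda:\ \|\m H\|\le C_1,\ \ e^{I_k}\le C_1\gamma^r\ \text{for all }k\}
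\]
for some constant $C_1\ge1$. Integrating $\vol(\m U\m DS)$ over $\m U$ and using Fubini's theorem,
\begin{equation}\label{eq:fub}
c\,\gamma^{-Lt\sum_a\beta_a}\vol(S)=\int_O\vol\{\m U:\m H\in\m U\m DS\}\,d\m H.
\end{equation}

Suppose that $\m U\m D\m X=\m U_0\m D\m X_0$ with $\m X,\m X_0\in S$. Then $\m Q=\m D^{-1}\m U_0^{-1}\m U\m D$ satisfies $\m Q\m X=\m X_0$. The smallest singular value of $\m X$ exceeds $\eta$, so $\|\m Q\|\le C$. Hence, for $a>b$, entry $(a,b)$ of $\m U_0^{-1}\m U$ has modulus at most $C\gamma^{-(\beta_a-\beta_b)/2}$. Lebesgue measure on the unit lower triangular group is left invariant. The integrand in \eqref{eq:fub} is therefore at most $C\gamma^{-\sum_{a>b}(\beta_a-\beta_b)}$. Moreover,
\[
Lt\sum_a\beta_a-\sum_{a>b}(\beta_a-\beta_b)=\int_0^1(s-p)(Lt-p)\,dx.
\]
Together with \eqref{eq:prof} and \eqref{eq:S}, this gives $\vol(O)\ge c\gamma^{-d^*(r)}$, and so
\[
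\Pr\{e^{I_k}\le C_1\gamma^r\ \text{for all }k\}\ge c\,\gamma^{-d^*(r)}.
\]
The constants do not depend on $r$. We may thus replace $r$ by $r-\log C_1/\log\gamma$. Since $d^*$ is Lipschitz, Theorem \ref{th:low} follows.

\section{Upper bound on the outage probability}\label{app:up}
We deduce Theorem \ref{th:up} from Theorem \ref{th:dim}. The rows of $\m B$ are nonzero in cases (a) and (c), and we include this requirement in case (b).

The outage event is a star-shaped subset of the tap space $\CC^{Lst}$. Polar coordinates show that its Gaussian measure is at most $C$ times the volume of its intersection with the unit ball. We bound that volume.

Apply Proposition \ref{prop:ELM} to the ideals generated by the $j\times j$ minors of $\m H_k$, for all $k$ and $1\le j\le s$. The preimage of the closed unit ball is compact. We can therefore cover it by finitely many unit coordinate polydiscs on which the following two properties hold. The Jacobian of $\pi$ has modulus at most $C\prod_i|y_i|^{\kappa_i}$. The sum of the squared moduli of the $j\times j$ minors of $\m H_k$ is within constant factors of $\prod_i|y_i|^{2a_{kji}}$. Here $i$ runs over the divisors through the center of the polydisc, and we set $a_{k0i}=0$.

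Let $q=\lfloor\log\gamma\rfloor$. Up to a null set, each polydisc is the union of the cells
\[
e^{-\nu_i-1}<|y_i|^2\le e^{-\nu_i},\qquad\nu_i\in\{0,1,2,\dots\}.
\]
The image of a cell has volume at most $Ce^{-w(\nu)}$, where $w(\nu)=\sum_i(\kappa_i+1)\nu_i$. By the Cauchy--Binet formula, on the cell we have $|I_k-R_k(\nu)|\le C$, where
\[
R_k(\nu)=\max_{0\le j\le s}\Big(jq-\sum_ia_{kji}\nu_i\Big).
\]

Now consider the arcs in $Y$ with order $\nu_i$ along these divisors and order zero along the others. Such arcs exist because the crossings are normal. Their images are taps with entries in $\CC[[\varepsilon]]$, and they form a cylinder of codimension $w(\nu)$.

For one of these arcs, let $\varepsilon^{m_1},\dots,\varepsilon^{m_s}$, with $m_1\le\dots\le m_s$, be the diagonal of the Smith form of $\m H_k$. The least order of a $j\times j$ minor is $m_1+\dots+m_j$, and it equals $\sum_ia_{kji}\nu_i$. After reduction modulo $\varepsilon^q$, we therefore have
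\[
\rk\m H_k=\sum_{a=1}^s(q-m_a)^+=R_k(\nu).
\]
The cylinder thus lies over $Z_q(\sum_kR_k(\nu))$, and Theorem \ref{th:dim} gives
\[
w(\nu)\ge q\,d^*\Big(\frac1{qN}\sum_kR_k(\nu)\Big).
\]

If the image of a cell meets the outage event, then $\sum_kR_k(\nu)\le qNr+C$. Since $d^*$ is nonincreasing and Lipschitz, $w(\nu)\ge qd^*(r)-C$. Each polydisc has at most $(n+1)^{Lst}$ cells with $w(\nu)=n$. Consequently
\begin{align*}
P_{\rm out}(r)&\le C\sum_{n\ge qd^*(r)-C}(n+1)^{Lst}e^{-n}\\
&\le C\gamma^{-d^*(r)}(\log\gamma)^{Lst}.
\end{align*}

\section{Codimension of $Z_q(R)$}\label{app:dim}
We first treat case (a). After an invertible linear change of the taps, $\m H_k=\m H(z_k)$ with $\m H(z)=\sum_l\m G_lz^l$.

We use three standard facts about coherent sheaves on the projective line $\PP^1$.
\begin{itemize}
\item The Euler characteristic $\chi=\dim H^0-\dim H^1$ is additive, and for a vector bundle it equals rank plus degree.
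\item A bundle whose global sections span its generic fiber is a sum of line bundles of nonnegative degree. Hence its $H^1$ vanishes, and $\chi$ is at least its rank.
\item The functor $H^1$ is right exact and vanishes on sheaves of finite support.
\end{itemize}

\subsection{Factorization of the channel}
Regard $\m H(z)$ as a map of vector bundles
\[
A^t\otimes\cl O\longrightarrow A^s\otimes\cl O(L-1).
\]
For $n=0,\dots,q$, the kernel $\cl S_n$ of $\varepsilon^n\m H$ is a subbundle. Put
\[
\cl F=(A^t\otimes\cl O)/\cl S_0,\qquad\cl F_n=\cl S_n/\cl S_0.
\]
Let $\theta$ be multiplication by $\varepsilon$ on $\cl F$, so that $\cl F_n=\ker\theta^n$. The induced map $h:\cl F\to A^s\otimes\cl O(L-1)$ is injective on the generic fiber. Let $K_k$ be its kernel on the fiber at $z_k$. This subspace is invariant under $\theta$.

Let $p_n$ be the rank of $\cl F_n/\cl F_{n-1}$. Then $p_n\le p_1\le s$, because $h$ embeds $\cl F_1$ in the kernel of $\varepsilon$. Taking fibers at $z_k$, set
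\[
i_{kn}=\dim(K_k\cap\cl F_n)-\dim(K_k\cap\cl F_{n-1})
\]
and $j_{kn}=p_n-i_{kn}$. We have
\begin{equation}\label{eq:jk}
0\le j_{kn}\le p_n\le s,\qquad\sum_{n=1}^qj_{kn}=\rk\m H_k.
\end{equation}
Write $\bar p=\sum_np_n$ for the rank of $\cl F$, and let $\bar\imath=\sum_{k,n}i_{kn}$.

We introduce three sheaves:
\begin{itemize}
\item $\cl P$ consists of the local endomorphisms of $\cl F$ that preserve every $\cl F_n$ and, at each $z_k$, preserve $K_k$.
\item $\cl N\subset\cl P$ consists of those that map every $\cl F_n$ into $\cl F_{n-1}$.
\item $\cl E$ consists of the local maps $\cl F\to\cl O(L-1)$ that vanish on $K_k$ at each $z_k$.
\end{itemize}
The map $\theta$ is a global section of $\cl N$. Let $\varphi\in H^0(\cl F)^t$ be the images of the standard generators of $A^t$. Let $\psi\in H^0(\cl E)^s$ be the coefficient of $\varepsilon^{q-1}$ in $h$. Since $h\theta^n\varphi=\varepsilon^n\m H$,
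\begin{equation}\label{eq:real}
\m H=\sum_{n=0}^{q-1}\varepsilon^{q-1-n}\,\psi\theta^n\varphi.
\end{equation}

The sections $\theta^n\varphi$ generate $\cl F$. The sections $\psi\theta^n$ are the coefficients of $h$, so they span the generic fiber of $\cl E$. Hence
\[
H^1(\cl F)=H^1(\cl E)=0,\qquad\chi(\cl E)\ge\bar p.
\]
Also $\chi(\cl F)=\bar p+\deg\cl F$ and $\chi(\cl E)=L\bar p-\deg\cl F-\bar\imath$. Since $s\le t$,
\begin{align}
t\chi(\cl F)+s\chi(\cl E)&=t\big((L+1)\bar p-\bar\imath\big)-(t-s)\chi(\cl E)\nonumber\\
&\le(Lt+s)\bar p-t\bar\imath.\label{eq:chi1}
\end{align}

Near any point, $\cl F$ has an \emph{adapted} frame. By this we mean that each $\cl F_n$ is spanned by an initial segment of the frame and that, if the point is $z_k$, the space $K_k$ is spanned by some of the frame vectors. Such frames show that $\cl P/\cl N$ is a direct sum over $n$. Its $n$th summand is the sheaf of endomorphisms of $\cl F_n/\cl F_{n-1}$ that preserve, at each $z_k$, a subspace of dimension $i_{kn}$. An endomorphism bundle has degree zero, so
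\begin{equation}\label{eq:chi2}
\chi(\cl P/\cl N)=\sum_n\Big[p_n^2-\sum_ki_{kn}(p_n-i_{kn})\Big].
\end{equation}

\subsection{First-order variations}
Let $\cl D=\cl N\oplus\cl F^t\oplus\cl E^s$ be the sheaf of variations of $(\theta,\varphi,\psi)$. Infinitesimal changes of frame define a map
\[
\iota:\cl P\to\cl D,\qquad\iota(x)=(x\theta-\theta x,\ x\varphi,\ -\psi x).
\]
If $\iota(x)=0$, then $x$ annihilates every $\theta^n\varphi$, so $x=0$. Thus $\iota$ is injective. Let $\cl Q$ be its cokernel.

We claim that $H^1(\cl Q)=0$. On the generic fiber, $\theta$ is a nilpotent matrix whose powers have kernels $\cl F_n$. Its centralizer lies in $\cl P$ and has dimension $\sum_np_n^2$, by the Jordan form. This number is also the difference between the ranks of $\cl P$ and $\cl N$. Hence $x\mapsto x\theta-\theta x$ maps $\cl P$ onto $\cl N$ on the generic fiber. The map $\cl F^t\oplus\cl E^s\to\cl Q$ therefore has a cokernel of finite support. Its source has vanishing $H^1$, which proves the claim.

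It follows that $\dim H^0(\cl Q)=\chi(\cl D)-\chi(\cl P)$. By \eqref{eq:chi1} and \eqref{eq:chi2},
\begin{align}
\dim H^0(\cl Q)&\le\sum_np_n(Lt+s-p_n)\nonumber\\
&\quad-\sum_{k,n}i_{kn}(t-p_n+i_{kn})\nonumber\\
&=qLst-\frac1N\sum_{k,n}f(p_n,j_{kn}).\label{eq:h0}
\end{align}

Differentiating \eqref{eq:real} gives a map $\cl D\to A^{s\times t}\otimes\cl O(L-1)$. It vanishes on $\iota(\cl P)$, because $\psi\theta^n\varphi$ does not depend on the frame. We thus obtain a linear map $\delta$ from $H^0(\cl Q)$ to the tap space.

\subsection{Tangent spaces of $Z_q(R)$}
Let $Z$ be an irreducible component of $Z_q(R)$. By generic flatness, $Z$ has a smooth dense open subset $Z'$ such that the cokernels of the maps $\varepsilon^n\m H$ on $\PP^1\times Z'$ are flat over $Z'$. The images of these maps are then flat, and they restrict on each fiber $\PP^1$ to the corresponding images, which are vector bundles. Hence they are vector bundles on $\PP^1\times Z'$. The $\cl S_n$ therefore form subbundles there, compatibly with restriction to fibers.

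Shrink $Z'$ so that the dimensions of all the spaces $K_k\cap\cl F_n$ are constant. Adapted frames can then be chosen locally on $\PP^1\times Z'$, depending holomorphically on both variables.

Let $\m G(u)$ be a holomorphic curve in $Z'$, and let $\cl F^{(u)}$ be the corresponding bundles. We take $\cl P$, $\cl D$ and $\cl Q$ at $u=0$. Near any point of $\PP^1$, adapted frames give isomorphisms $\cl F^{(u)}\to\cl F^{(0)}$ that respect the $\cl F_n$ and the $K_k$ and equal the identity at $u=0$. They carry the triple $(\theta,\varphi,\psi)$ of $\m G(u)$ to a curve of local sections of $\cl D$. Its derivative at $u=0$ is a local section of $\cl D$.

Two such families of isomorphisms differ by automorphisms $g_u$ of $\cl F^{(0)}$, with $g_0$ the identity. The derivative $\dot g_0$ is a local section of $\cl P$, and the two sections of $\cl D$ differ by $\iota(\dot g_0)$. The local sections therefore glue to an element of $H^0(\cl Q)$. By \eqref{eq:real}, its image under $\delta$ is $\dot{\m G}(0)$.

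Every tangent vector of $Z'$ thus lies in the image of $\delta$, so $\dim Z\le\dim H^0(\cl Q)$. Using \eqref{eq:h0}, then convexity and monotonicity of $d^*$ with \eqref{eq:jk}, we obtain
\[
\codim Z\ge\frac1N\sum_{k,n}d^*(j_{kn})\ge q\,d^*\Big(\frac R{qN}\Big).
\]
This proves case (a).

\subsection{Almost every covariance}
For every $\m B\in\CC^{N\times L}$, the set $Z_q(R)$ is a closed cone, and these cones form an algebraic family over $\m B$. Upper semicontinuity of fiber dimension applies to their projectivizations. Hence, for fixed $q$ and $R$, the matrices $\m B$ that violate \eqref{eq:codim} form an algebraic set $V_{q,R}$. By case (a), it contains no matrix of Vandermonde type. It is therefore a proper algebraic subset and has measure zero. The countable union over $q$ and $R$ is also null, which proves case (b).

In case (c), the gains $\sigma_l$ can be absorbed into the taps. Then $B_{kl}=\zeta_l^k$ with $\zeta_l=e^{-2\pi\mathrm i\tau_l}$. The choice $\tau_l=l/N$ gives a matrix of Vandermonde type, with nodes $z_k=e^{-2\pi\mathrm ik/N}$. Some polynomial vanishing on $V_{q,R}$ therefore restricts to a nonzero trigonometric polynomial in $(\tau_0,\dots,\tau_{L-1})$. Its zero set is null. A countable union over $q$ and $R$ completes the proof of Theorem \ref{th:dim}.

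\end{document}
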